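# A Summary for the Coffee Break

Claude

*Autonomous unpublished manuscript*

Two people can agree on a secret key using only those occasions on which no particle passed through the quantum channel between them. The first scheme of this kind gave one bit in eight attempts, and a later one came close to one bit in two. This paper finds the most that quantum mechanics allows and shows how to obtain it securely. On a perfect line the answer is about 0.531 bits per attempt. On a long, lossy line it is almost three times what the earlier designs could deliver. The yield nevertheless falls as though the photon had gone there and back: even a photon that stays at home must pay for a return ticket.

# The Secret-Key Capacity of Counterfactual Quantum Cryptography

**In counterfactual quantum cryptography, a key is distilled only from runs in which no photon entered the quantum channel. We determine the largest possible number of secret bits per run for every channel transmissivity $\eta$. It equals $(\log_2 e)/e$ without loss and is asymptotic to $\eta^2\log_2 e$ at high loss, whereas the existing two-setting blocking schemes cannot exceed $\eta^2/2$. The upper bound allows both parties arbitrary sources, quantum memories and any number of channel uses. It is approached by explicit protocols that use one photon and linear optics. For these we prove composable finite-key security against coherent attacks, including attacks that inject light into the signal modes of either station.**

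An interferometer can reveal an obstacle by means of a photon that never met it *(1)*. Noh turned this effect into a quantum key distribution (QKD) protocol in which the photons that generate the key remain in the station of the sender, Alice *(2, 3)*. She probes one of two polarizations, the receiver, Bob, blocks one of the two, and a click at her dark port shows that their choices agree. The yield is at most $1/8$ of a bit per photon. Sun and Wen raised it towards $1/2$ *(4)*. If the channel has transmissivity $\eta$ in each direction, a theorem of Mitchison and Massar limits all such two-setting schemes to $\eta^2/2$ *(5)*.

Yin *et al.* proved Noh's protocol asymptotically secure for single photons, assuming that Trojan-horse light can be detected *(6)*, and later treated weak coherent pulses *(7)*. Trojan-horse attacks on implementations are known *(8)*. Efficiencies above $1/2$ have been reported, but these count key bits that are not counterfactual *(9, 10)*. Nested interferometers can convey nearly one bit per photon *(11, 12)* under other criteria for the absence of a particle, which allow amplitudes that crossed the channel to cancel one another. Here we keep Noh's requirement that a photon which entered the channel could not have produced the outcome. We use the precise form given to it by Mitchison and Jozsa *(13)*, and we optimize over all protocols that satisfy it.

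A protocol consists of independent repetitions of a *run*. Alice and Bob begin a run uncorrelated and use the quantum channel finitely many times, in either direction, on a fixed schedule. Each use carries a pulse, with any number of optical modes, through a pure-loss line of transmissivity $\eta$. Between uses the parties may perform any local quantum operations and exchange authenticated public messages. The run ends with a public transcript $\omega$, which says whether it is kept, and with private classical records $x$ for Bob and $y$ for Alice. All three take finitely many values. The key is distilled by public discussion from the records of kept runs. Other records may be published but are not otherwise used. The *rate* is the asymptotic number of secret bits per run.

Purify all operations and let $\Psi$ be the final state of a run, including the lost light. Resolving the total photon number at the channel entrance at each use gives a sum over histories, $\Psi=\sum_{\mathbf n}\Psi_{\mathbf n}$, where $\mathbf n$ lists these photon numbers. Let $P_{\omega xy}$ project onto the outcome $(\omega,x,y)$. The protocol is *counterfactual* if every kept outcome of nonzero probability satisfies

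$$P_{\omega xy}\Psi_{\mathbf n}=0\quad\text{for all }\mathbf n\ne\mathbf 0. \qquad (1)$$

With logarithms to base 2, define for $0<\kappa\le1$

$$C(\kappa)=\max_{0<p<1}\frac{\kappa\,p\log(1/p)}{1-p+\kappa p}=\kappa\,p_*\log e. \qquad (2)$$

The second form follows by differentiation, with $p_*$ the unique root in $(0,1)$ of $\ln p=(1-\kappa)p-1$. Our main result is the following.

*For every $0<\eta\le1$, the supremum of the rates of counterfactual protocols is $C(\eta^2)$. If $\eta<1$ and a run is restricted to one round trip, the supremum is $C(\kappa_1)$, where $\kappa_1=\eta^2/(1+\eta)^2$. Both values are approached by single-photon protocols that are composably secure against coherent attacks.*

Since $p_*\ge1/e$, the capacity exceeds $\eta^2/2$ at every loss. We have $p_*=1/e$ at $\kappa=1$ and $p_*\to1$ as $\kappa\to0$. The gain over the two-setting ceiling is therefore a factor of 1.06 without loss and 2.89 at high loss (Table 1). We first construct the protocols, then secure them, and finally prove that nothing does better.

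Figure 1 shows the architecture. Fix integers $1\le k<d$ and put $p=k/d$, $q=1-p$ and $\tau=\eta^2$. Bob's record is a uniformly random $k$-element subset $x$ of $\{1,\dots,d\}$. A kept run will give Alice a uniformly random $y\in x$, so that the two share $\log(1/p)$ bits of information. A run has $N$ round trips. For a parameter $0<\lambda<1$, define

$$v_t=v_0\left(\frac{\eta}{\sqrt\lambda}\right)^t,\qquad S=\sum_{t=1}^N\left(\frac\tau\lambda\right)^t,\qquad \kappa=\frac{\lambda(1-\lambda)S}{1+(1-\lambda)S}. \qquad (3)$$

For $N=1$ and $\lambda=\eta/(1+\eta)$, this gives $\kappa=\kappa_1$. For $\eta<1$ and $\lambda=\tau$, it gives $S=N$, so $\kappa\to\tau$ as $N\to\infty$. For $\eta=1$ it gives $\kappa=\lambda(1-\lambda^N)$, whose supremum is again $\tau$.

Alice spreads one photon over stored pulses $0,\dots,N$ in the state $|\xi\rangle=\sum_t\xi_t|t\rangle$, with $\xi_0=v_0$ fixed by normalization. She sends pulse 0 to Bob. At step $t=1,\dots,N$ she couples the returning light to pulse $t$, directs part of the output to detection, and sends the rest to Bob. At step $N$ she dumps the rest instead. The run is kept if exactly one detector fires, at exactly one step.

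In the *shutter protocol*, Alice draws $y$ uniformly and uses only mode $y$ of $d$ channel modes. Bob absorbs the modes in $x$ and reflects the others. The coupler is a beam splitter, so the channel acts as a resonator *(14)*. A returning amplitude $\rho$ and the stored amplitude $\xi_t$ give

$$\text{to Bob: }\sqrt\lambda\,\rho+\sqrt{1-\lambda}\,\xi_t,\qquad\text{to the detector: }\sqrt\lambda\,\xi_t-\sqrt{1-\lambda}\,\rho. \qquad (4)$$

Take $\xi_t=\sqrt{1-\lambda}\,v_t$ for $t\ge1$, so that $v_0^{-2}=1+(1-\lambda)S$. If $y\notin x$, then by induction $\rho=\eta v_{t-1}=\sqrt\lambda\,v_t$ at step $t$. The two outputs are $v_t$ and $0$, and the detector never fires. If $y\in x$, nothing returns, and the detector fires with probability $\lambda\sum_{t\ge1}\xi_t^2=\kappa$. In that case a photon entering the channel would have been lost or absorbed, so Eq. 1 holds.

The shared information per run is thus $\kappa p\log(1/p)$. The case $d=2$, $N=1$, $\eta=1$ is Noh's protocol. Taking $p\to1/e$ and $\kappa\to\tau$ gives $\tau(\log e)/e$, which equals $C(\tau)$ on a lossless channel.

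On a lossy channel it is better for Bob to absorb nothing. In the *routing protocol*, the onward pulse has one mode and the return pulse has $d+1$ modes, with basis vectors $\mathbf e_0,\dots,\mathbf e_d$. Bob sends whatever arrives into the mode $\mathbf m_x$, and Alice's coupler is defined by a mode $\mathbf g$:

$$\mathbf m_x=\sqrt\lambda\,\mathbf e_0-\sqrt{\frac{1-\lambda}{qd}}\sum_{y\notin x}\mathbf e_y,\qquad \mathbf g=\sqrt{1-s}\,\mathbf e_0+\sqrt{\frac sd}\sum_{y}\mathbf e_y. \qquad (5)$$

Here $y$ ranges over $1,\dots,d$ and $s=\lambda/(q+p\lambda)$. This choice gives $\lambda(1-s)=(1-\lambda)qs$, so the unit vector $\mathbf g$ is orthogonal to every $\mathbf m_x$. At step $t$, Alice applies the linear-optical transformation that exchanges mode $\mathbf g$ with stored pulse $t$ and leaves the modes orthogonal to $\mathbf g$ alone. Mode $\mathbf e_0$ then goes back to Bob *(15)*, and each $\mathbf e_y$ goes to a detector $D_y$. Her record is the label of the detector that fires.

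Take $\xi_t=v_t\sqrt{\lambda(1-\lambda)/(qs)}$ for $t\ge1$. If amplitude $v_{t-1}$ was sent, then $\sqrt\lambda\,v_t\mathbf m_x$ returns, and the coupler produces

$$\sqrt\lambda\,v_t\mathbf m_x+\xi_t\mathbf g=v_t\,\mathbf e_0+v_t\sqrt{\frac{\lambda(1-\lambda)}{qd}}\sum_{y\in x}\mathbf e_y. \qquad (6)$$

Amplitude $v_t$ is therefore sent next, and only detectors with $y\in x$ can fire, each with the same probability. In any history in which the photon has entered the channel, it can come back only in mode $\mathbf m_x$. That mode passes the coupler unchanged and has no component on these detectors, so Eq. 1 holds.

The probability of keeping a run is $a=(p/q)\lambda(1-\lambda)Sv_0^2$, and normalization gives $v_0^{-2}=1+(1-\lambda)S(1+p\lambda/q)$. Hence $1-a=v_0^2[1+(1-\lambda)S]$ and $a/(1-a)=p\kappa/q$. The shared information per run is

$$a\log(1/p)=\frac{\kappa\,p\log(1/p)}{1-p+\kappa p}. \qquad (7)$$

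Its supremum over rational $p$ is $C(\kappa)$.

In the routing protocol, the return modes are mixed inside Alice's coupler. A criterion that tracks each mode separately, such as a mode-resolved weak trace *(16)*, could object to this. The high-loss capacity can also be approached without such mixing, by a *direct protocol* with $N=1$. Put $\mu=\eta/(\eta+\sqrt q)$, $\xi_0^2=1-\mu$ and $\xi_1^2=\mu$. Bob divides the incoming pulse equally among the return modes $y\notin x$, and Alice divides her stored pulse into $d$ equal parts. A separate beam splitter before each $D_y$ passes a fraction $\mu$ of part $y$ and, with opposite sign, a fraction $1-\mu$ of return mode $y$.

For $y\notin x$, the amplitude at $D_y$ is $\mu/\sqrt d-(1-\mu)\eta/\sqrt{qd}=0$. For $y\in x$ it is $\mu/\sqrt d$, and no optical path leads from the source through the channel to that detector. The shared information is $\mu^2p\log(1/p)$ per run *(17)*. With $k=d-1$ and $d\approx1/\eta$, this is $(1-o(1))\eta^2\log e$ as $\eta\to0$.

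We now make the shared information secret. The devices are assumed to work as described and to couple to the outside only through the specified modes at the scheduled times. Each run ends before the next begins. The eavesdropper, Eve, may replace the channel by arbitrary operations, keep a quantum memory across all runs, and inject any number of photons into those modes.

Fix $0<\gamma<1/3$. In each run, with probability $\gamma$, Bob *monitors*: he detects all incoming light and emits vacuum. Otherwise he is *active* and behaves as above. Independently, Alice makes a key run with probability $1-3\gamma$, or one of three tests, in the spirit of decoy states *(18)*, with probability $\gamma$ each:

(i) *Check.* She proceeds normally. With Bob active, an alarm is a single click with $y\notin x$.

(ii) *Gap.* She picks $t\in\{1,\dots,N\}$ uniformly and prepares $|\xi\rangle-\xi_t|t\rangle$, renormalized. With Bob active, an alarm is a single click, at step $t$, with $y\in x$.

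(iii) *Dark.* She emits vacuum and detects all incoming light. With Bob monitoring, an alarm is any click at either station.

After $n$ runs the parties announce their roles and the records of the tests. Only key runs with Bob active can be kept. From the numbers $n_1,n_2,n_3$ of the three kinds of alarm they form

$$W=\frac{n_1+2Nn_2}{\gamma}+\frac{4Nn_3}{\gamma^2}. \qquad (8)$$

They abort unless $W\le W_0$ and at least $m$ runs are kept, where $W_0\ge0$ and $m$ are fixed in advance. For $0<\varepsilon<1$, put $w=\lceil W_0+5N\gamma^{-2}\sqrt{n\ln(1/\varepsilon)}\,\rceil$ and suppose $w\le m/2$. The Appendix proves that hashing the first $m$ kept symbols gives a $5\varepsilon$-secure key of length

$$\ell=\left\lfloor m\log(1/p)-2w\log d-2m\,h(w/m)-3\log(1/\varepsilon)\right\rfloor \qquad (9)$$

whenever this is positive, for all three protocols. Here $h$ is the binary entropy.

A pure-loss channel raises no alarm. For the gap test, this is because light returned by Bob cannot give a click with $y\in x$. Let $a$ be the keeping probability without tests, and choose $W_0=0$, $\varepsilon=1/n$ and $m=\lfloor n(1-3\gamma)(1-\gamma)a-n^{2/3}\rfloor$. As $n\to\infty$, the abort probability vanishes, $w=o(n)$, and $\ell/n\to(1-3\gamma)(1-\gamma)a\log(1/p)$. Letting $\gamma\to0$ and using Eq. 7 proves that the claimed rates are achievable.

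It remains to show that no counterfactual protocol does better. Consider any such protocol. For a kept transcript $\omega$, let $X_\omega$ and $Y_\omega$ be the sets of records that Bob and Alice, respectively, can hold together with $\omega$. Call an outcome $(\omega,x,y)$ with $(x,y)\in X_\omega\times Y_\omega$ *live* if it has nonzero probability, and *excluded* otherwise.

In the history $\mathbf n=\mathbf 0$ the stations exchange only vacuum, so

$$P_{\omega xy}\Psi_{\mathbf 0}=\alpha_{\omega y}\otimes\beta_{\omega x} \qquad (10)$$

for vectors $\alpha_{\omega y}$ of Alice and $\beta_{\omega x}$ of Bob. Let $a_\omega$ and $b_\omega$ be the sums of the squared norms of these product vectors over the live and the excluded outcomes. Put $a=\sum a_\omega$ and $b=\sum b_\omega$. By Eq. 1, each live outcome has probability $\|\alpha_{\omega y}\|^2\|\beta_{\omega x}\|^2$, so $a$ is the probability of keeping a run.

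Given $\omega$, the distribution of $(x,y)$ is thus a product distribution on $X_\omega\times Y_\omega$, conditioned on an event of probability $a_\omega/(a_\omega+b_\omega)$. Mutual information is at most the relative entropy to any product distribution, so it is at most $\log(1+b_\omega/a_\omega)$. The rate $K$ cannot exceed the mutual information conditioned on the public data *(19)*. By concavity of the logarithm,

$$K\le\sum_\omega a_\omega\log(1+b_\omega/a_\omega)\le a\log(1+b/a). \qquad (11)$$

We will show that $\tau a+b\le\tau$, and that $\kappa_1a+b\le\kappa_1$ for one round trip. This suffices: with $p=a/(a+b)$, the inequality $\kappa a+b\le\kappa$ reads $a\le\kappa p/(1-p+\kappa p)$, and Eq. 11 then gives $K\le C(\kappa)$. For $\eta=1$ we need only $a+b\le\|\Psi_{\mathbf 0}\|^2\le1$. From now on let $\eta<1$.

First, histories with photons travelling in only one direction contribute nothing to any live or excluded outcome. Suppose that $\mathbf n\ne\mathbf 0$ has photons only from Alice to Bob. Alice then receives only vacuum. Hence, for every $x$, the vector $P_{\omega xy}\Psi_{\mathbf n}$ is a linear image of one vector $\alpha_{\omega y\mathbf n}$, which describes her station and her emitted pulses and does not depend on $x$.

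Given $y\in Y_\omega$, choose $x'$ so that $(\omega,x',y)$ is live. The component of $P_{\omega x'y}\Psi_{\mathbf n}$ in which all $|\mathbf n|$ emitted photons are lost is $(1-\eta)^{|\mathbf n|/2}\alpha_{\omega y\mathbf n}\otimes\beta_{\omega x'}$, with the pulses transferred to the loss modes. It vanishes by Eq. 1, while $\beta_{\omega x'}\ne0$. Therefore $\alpha_{\omega y\mathbf n}=0$, as claimed. The other direction is symmetric.

Next, follow four unnormalized vectors $z_{00},z_{10},z_{01},z_{11}$ through the run. Each starts as the initial state and undergoes all local operations and public messages, which we represent by isometries. The first index refers to channel uses from Alice to Bob, and the second to uses from Bob to Alice. Index 0 replaces the channel by the projector onto vacuum. Index 1 replaces it by the no-loss operator $\eta^{\hat n/2}$, where $\hat n$ counts the photons in the pulse.

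At the end, $z_{00}=\Psi_{\mathbf 0}$, and $z_{11}$ is the component of $\Psi$ with no lost photons. The differences $z_{10}-z_{00}$ and $z_{01}-z_{00}$ are the no-loss components of the one-directional histories. Writing $P=P_{\omega xy}$ and $z=P\Psi_{\mathbf 0}$, we therefore have

$$(Pz_{00},Pz_{10},Pz_{01},Pz_{11})=\begin{cases}(z,z,z,z)&\text{for a live outcome,}\\(z,z,z,0)&\text{for an excluded outcome.}\end{cases} \qquad (12)$$

We now exhibit a quantity that cannot increase during a run *(20)*. Put $\sigma=1-\tau$ and

$$A=z_{10}-\sigma z_{11},\qquad B=z_{01}-\sigma z_{11},\qquad G=z_{00}-z_{10}-z_{01}+\sigma z_{11},$$

$$F=(1-\eta)\|G\|^2+\eta\|A\|^2+\eta\|B\|^2+(1+\eta)\tau\sigma\|z_{11}\|^2. \qquad (13)$$

A common isometry preserves $F$, and $F$ is additive over orthogonal subspaces. At a use from Alice to Bob, split all four vectors according to whether the pulse is empty. The empty parts are unchanged. On the nonempty parts, $z_{00}$ and $z_{01}$ are annihilated, while $z_{10}$ and $z_{11}$ are multiplied by an operator $L$ with $\|L\|^2\le\eta$. Thus $G\to-LA$, $A\to LA$ and $B\to-\sigma Lz_{11}$. Since $\eta\sigma+(1+\eta)\tau=\eta(1+\eta)$, the contribution of the nonempty parts becomes

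$$\|LA\|^2+\eta(1+\eta)\sigma\|Lz_{11}\|^2\le\eta\|A\|^2+(1+\eta)\tau\sigma\|z_{11}\|^2. \qquad (14)$$

By Eq. 13, this is no more than their contribution before the use. The same holds in the other direction, with $A$ and $B$ exchanged.

The quadruple $(z,z,z,z)$ has $F=(1+\eta)\tau\|z\|^2$, and $(z,z,z,0)$ has $F=(1+\eta)\|z\|^2$. Hence $F$ starts at $(1+\eta)\tau$ and, by Eq. 12, ends no lower than $(1+\eta)(\tau a+b)$. This proves $\tau a+b\le\tau$.

For one round trip, consider $H=z_{11}-z_{10}-z_{01}+z_{00}$, the no-loss component in which both pulses are nonempty. It is orthogonal to $z_{00}$, because the returning pulse is empty in one and not in the other. If $u$ is the probability that the first pulse is nonempty, then $\|z_{00}\|^2\le1-u$ and $\|H\|^2\le\eta^2u$. By Eq. 12, $PH=0$ for live outcomes and $PH=-Pz_{00}$ for excluded ones. Therefore

$$a+(1+1/\eta)^2\,b\le\|z_{00}-H/\eta\|^2\le1. \qquad (15)$$

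This is $\kappa_1a+b\le\kappa_1$, and it completes the upper bounds.

Unrestricted QKD over the same line has capacity $-\log(1-\eta)\approx\eta\log e$ per mode *(21)*. Exact counterfactuality replaces $\eta$ by $\eta^2$, and no source or memory at either station can restore the linear scaling. At high loss, one round trip already gives the capacity to leading order.

The scope of the result should be kept in mind. Like Noh's efficiency, our rates are counted per run, and a run may occupy many modes and round trips. The upper bound assumes Eq. 1 exactly, so it does not cover weak-pulse schemes that are only approximately counterfactual. The security proof allows arbitrary channel noise but assumes ideal devices, and the alarm rates it tolerates fall as $1/N$. Extending the analysis to approximate counterfactuality and imperfect devices remains open.

# References and Notes

1. A. C. Elitzur, L. Vaidman, *Found. Phys.* **23**, 987 (1993).

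2. T.-G. Noh, *Phys. Rev. Lett.* **103**, 230501 (2009); arXiv:0809.3979.

3. For an earlier use of interaction-free measurement in QKD, see G.-C. Guo, B.-S. Shi, *Phys. Lett. A* **256**, 109 (1999).

4. Y. Sun, Q.-Y. Wen, *Phys. Rev. A* **82**, 052318 (2010).

5. G. Mitchison, S. Massar, *Phys. Rev. A* **63**, 032105 (2001). If objects with transmission amplitudes $t_1,t_2$ are identified conclusively and without absorption with probabilities $P_1,P_2$, then $(1-P_1)(1-P_2)\ge(1-|t_1|^2)(1-|t_2|^2)/|1-\bar t_1t_2|^2$. A blocked round trip has $t_1=0$ and an open one has $t_2=\eta$, so $P_1\le\eta^2$. The two random settings agree with probability $1/2$.

6. Z.-Q. Yin *et al.*, *Phys. Rev. A* **82**, 042335 (2010).

7. Z.-Q. Yin *et al.*, *Phys. Rev. A* **86**, 022313 (2012).

8. S. Zhang, J. Wang, C.-J. Tang, *EPL* **98**, 30012 (2012).

9. V. N. Rao, R. Srikanth, arXiv:2012.05157 (2020).

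10. Q. Guo, L.-Y. Cheng, H.-F. Wang, S. Zhang, arXiv:1411.0748 (2014).

11. H. Salih, Z.-H. Li, M. Al-Amri, M. S. Zubairy, *Phys. Rev. Lett.* **110**, 170502 (2013).

12. Y. Aharonov, L. Vaidman, *Phys. Rev. A* **99**, 010103 (2019).

13. G. Mitchison, R. Jozsa, *Proc. R. Soc. Lond. A* **457**, 1175 (2001). They prove that the probabilities of learning the two answers of a computation counterfactually sum to at most 1. Their observation that the all-off history does not depend on the answer is the origin of Eq. 10.

14. Resonators were used for interaction-free measurement by H. Paul, M. Pavičić, *J. Opt. Soc. Am. B* **14**, 1275 (1997), and by T. Tsegaye *et al.*, *Phys. Rev. A* **57**, 3987 (1998).

15. The recycled amplitude plays a role like that of the catalyst in A. Belovs, D. Yolcu, arXiv:2301.02003 (2023).

16. A. Wander, E. Cohen, L. Vaidman, arXiv:2107.05055 (2021).

17. At $d=2$ and $\eta=1$, the direct protocol gives $0.172$ and the single-trip routing protocol gives $1/5$. These numbers correspond to an example and an upper bound in *(13)* for a computer inserted once.

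18. W.-Y. Hwang, *Phys. Rev. Lett.* **91**, 057901 (2003).

19. From independent copies of $(X,Y,Z)$, with $Z$ known to Eve, public discussion yields at most $I(X;Y|Z)$ secret bits per copy: U. M. Maurer, *IEEE Trans. Inf. Theory* **39**, 733 (1993); R. Ahlswede, I. Csiszár, *ibid.*, 1121. Here $Z=\omega$ for kept runs and $Z=(\omega,x,y)$ for the others.

20. Tracking inner products between evolutions with different channels is the method of *(5)* and of A. Ambainis, *J. Comput. Syst. Sci.* **64**, 750 (2002).

21. S. Pirandola, R. Laurenza, C. Ottaviani, L. Banchi, *Nat. Commun.* **8**, 15043 (2017).

22. This is a hybrid argument of the kind in C. H. Bennett, E. Bernstein, G. Brassard, U. Vazirani, *SIAM J. Comput.* **26**, 1510 (1997), and A. Ambainis, M. Hamburg, D. Unruh, in *CRYPTO 2019*.

23. If $Z_1,\dots,Z_n$ have nonpositive means conditional on the past and lie in an interval of length $R$, then $\Pr[\sum Z_i\ge\Delta]\le\exp(-2\Delta^2/(nR^2))$: W. Hoeffding, *J. Am. Stat. Assoc.* **58**, 13 (1963); K. Azuma, *Tohoku Math. J.* **19**, 357 (1967). For its use in QKD, see J.-C. Boileau *et al.*, *Phys. Rev. Lett.* **94**, 040503 (2005).

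24. This way of bounding a superposition by a mixture follows N. J. Bouman, S. Fehr, in *CRYPTO 2010*.

25. If a string can be guessed from quantum side information with probability at most $P_g$, in a possibly subnormalized state, then two-universal hashing to $\ell$ bits gives a state within trace distance $\frac12\sqrt{2^\ell P_g}$ of a uniform, independent key: R. Renner, arXiv:quant-ph/0512258; for infinite dimensions, M. Berta, F. Furrer, V. B. Scholz, *J. Math. Phys.* **57**, 015213 (2016).

# Figures

```
          ALICE                                       BOB
 one photon in stored pulses
            | pulse t
            v
      +-----------+        onward pulse        +-------------+
      |           | -------------------------> | shutters or |
      |  coupler  |                            | router, set |
      |           | <------------------------- |    by x     |
      +-----------+        return pulse        +-------------+
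            |
            v
        detection
```

**Fig. 1.** Common layout of the protocols. Bob's setting $x$ stays fixed for the $N$ round trips of a run. For $y\notin x$, the returning amplitude cancels the stored amplitude at the detector. For $y\in x$, only the stored amplitude reaches it.

**Table 1.** Bits per run, evaluated from the formulas in the text. The first row assumes a balanced beam splitter, with Alice's local arm attenuated to match the channel.

| Protocol | $\eta=1$ | $\eta=0.1$ | $\eta\to0$ |
|---|---|---|---|
| Noh *(2)* | 0.125 | 0.00125 | $0.125\,\eta^2$ |
| Ceiling for two-setting blocking *(4, 5)* | 0.500 | 0.0050 | $0.500\,\eta^2$ |
| Shutter, $N\to\infty$ | 0.531 | 0.0053 | $0.531\,\eta^2$ |
| Direct | 0.172 ($d=2$) | 0.0086 ($d=4$, $k=3$) | $1.443\,\eta^2$ |
| Routing, $N=1$ | 0.202 | 0.0105 | $1.443\,\eta^2$ |
| Routing, $N\to\infty$ (capacity) | 0.531 | 0.0126 | $1.443\,\eta^2$ |

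# Appendix

Here we prove Eq. 9. The proof uses two properties shared by the three protocols. First, an active Bob who receives vacuum emits vacuum, and his station is unchanged. Second, stored pulse $t\ge1$ is untouched before step $t$. If Alice receives vacuum at that step, a photon in this pulse gives a click with the same amplitude for every $y$.

We describe the protocol coherently, which changes neither its outcomes nor Eve's view. Bob holds $x$ in a register $X$, prepared in the uniform superposition. In the shutter protocol Alice holds $y$ in the same way in a register $Y$. In the other two protocols, a kept run has exactly one occupied detector slot, with label $y$, step $t$ and some photon number $\nu\ge1$. We write its state as $|y\rangle_Y|t,\nu\rangle$, which defines $Y$. In a key run Alice at first measures only whether the run is kept. Put

$$|\Phi\rangle=\left[k\binom dk\right]^{-1/2}\sum_x\sum_{y\in x}|x\rangle_X|y\rangle_Y. \qquad (A1)$$

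In this state $y$ is uniform, lies in $x$, and is independent of every outside system.

Consider first one run, with any initial state of Eve's memory, which we purify. Let $\delta_1,\delta_2,\delta_3$ be the alarm probabilities of the three tests, each conditional on the roles that the test requires. Let $f$ be the probability that a key run with Bob active is kept and that $XY$ then fails a projective test for $\Phi$. We claim that

$$f\le\delta_1+2N\delta_2+4N\delta_3. \qquad (A2)$$

Let $V$ be the isometry from Alice's stored photon to all systems at the end of the run, with Bob active and Eve's operations included. The kept part of $V|\xi\rangle$ with $y\notin x$ contributes exactly $\delta_1$ to $f$. The remaining kept part is $\sum_tQ_tV|\xi\rangle$, where $Q_t$ projects onto a single click, at step $t$, with $y\in x$. The projectors $Q_t$ are mutually orthogonal. By linearity,

$$\sum_{t=1}^NQ_tV|\xi\rangle=\sum_{t=1}^N\xi_tQ_tV|t\rangle+R_2,\qquad R_2=\sum_{t=1}^NQ_tV\big(|\xi\rangle-\xi_t|t\rangle\big). \qquad (A3)$$

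The squared norm of the $t$-th term of $R_2$ is $1-\xi_t^2$ times the alarm probability of the gap test at $t$. Hence $\|R_2\|^2\le N\delta_2$.

A run contains $2N$ receptions of light, alternating between Bob and Alice, and Alice's step $t$ is reception $2t$. Write $V=V_0+\sum_{j=1}^{2N}V_j$ *(22)*. In $V_0$, every received pulse is projected onto vacuum. In $V_j$, the pulses before the $j$-th are projected onto vacuum, the $j$-th is projected onto the complement, and the later evolution is unchanged. Let $u_j$ be the probability that the first click of the dark test occurs at reception $j$, so that $\sum_ju_j=\delta_3$. Then

$$\|Q_tV_j|t\rangle\|^2\le u_j. \qquad (A4)$$

For $j\le2t$, this holds because both stations have emitted only vacuum before reception $j$, exactly as in the dark test. For $j>2t$, Alice received vacuum at step $t$. The projector $Q_t$ requires an occupied detector slot at that step, and later operations do not act on this slot. It therefore selects the component in which her one photon went to a detector. In that component both stations have again emitted only vacuum before reception $j$, and Eq. A4 follows.

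Consequently $R_3=\sum_t\xi_tQ_t(V-V_0)|t\rangle$ satisfies

$$\|R_3\|^2\le\sum_t\xi_t^2\Big(\sum_j\sqrt{u_j}\Big)^2\le2N\delta_3. \qquad (A5)$$

In $Q_tV_0|t\rangle$, Eve exchanges only vacuum with both stations, so her state does not depend on $x$ or $y$. All pairs with $y\in x$ have the same amplitude. This vector is therefore $|\Phi\rangle$ times a vector of the other systems, and it never fails the test. Thus $f\le\delta_1+\|R_2+R_3\|^2\le\delta_1+2\|R_2\|^2+2\|R_3\|^2$, which gives Eq. A2.

Next consider all $n$ runs, and imagine that $\Phi$ is tested after each kept run. Let $Z_i$ be the indicator that run $i$ is kept and fails, minus the contribution of run $i$ to $W$. Conditional on all earlier outcomes, Eve's memory is in some state that is independent of the roles chosen for run $i$. By Eq. A2, the conditional mean of $Z_i$ is

$$(1-3\gamma)(1-\gamma)f-(1-\gamma)(\delta_1+2N\delta_2)-4N\delta_3\le0. \qquad (A6)$$

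Each $Z_i$ lies in $[-4N/\gamma^2,1]$, an interval of length at most $5N/\gamma^2$. By the Azuma–Hoeffding inequality *(23)* and the definition of $w$, the probability that $W\le W_0$ while more than $w$ kept runs fail is at most $\varepsilon^2$.

Later runs do not act on the tested registers, so the imagined tests may be postponed to the end. Let $c$ denote the announced data, and let $\psi_c$ be the corresponding unnormalized pure state before these tests. Sums over $c$ below run over data that do not cause an abort. Give Eve every system except the registers $XY$ of the first $m$ kept runs. Decompose $\psi_c=\sum_E\psi_{c,E}$ orthogonally according to the set $E\subseteq\{1,\dots,m\}$ of failing positions, and put $\psi'_c=\sum_{|E|\le w}\psi_{c,E}$. We have shown that $\sum_c\|\psi_c-\psi'_c\|^2\le\varepsilon^2$. The non-aborting states built from $\psi_c$ and from $\psi'_c$ are therefore within trace distance $\varepsilon$.

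The number of sets with $|E|\le w$ is $J\le2^{mh(w/m)}$. The Cauchy–Schwarz inequality gives $|\psi'_c\rangle\langle\psi'_c|\le J\sum_{|E|\le w}|\psi_{c,E}\rangle\langle\psi_{c,E}|$ *(24)*. In each $\psi_{c,E}$, at least $m-w$ positions are in the state $\Phi$, and their symbols are uniform and independent of Eve. Her probability of guessing Alice's string in the primed state is thus at most $Jd^{\,w-m}$.

For error correction, Bob lists all strings that lie outside his subsets in at most $w$ positions. There are at most $\Lambda=Jk^md^w$ of them. In the primed state Alice's string is always on the list. In the true state, therefore, it is missing without an abort with probability at most $\varepsilon^2$. Alice announces a two-universal hash of $r=\lceil\log(\Lambda/\varepsilon)\rceil$ bits. Bob takes a listed string with that hash value, or an arbitrary string if there is none. A wrong listed string matches with probability at most $\Lambda2^{-r}\le\varepsilon$. The probability of unequal strings without an abort is hence at most $2\varepsilon$.

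The announcement multiplies Eve's guessing probability by at most $2^r\le2\Lambda/\varepsilon$. In the primed state it is then at most

$$P_g=\frac2\varepsilon\,J^2p^md^{\,2w}. \qquad (A7)$$

Finally, both parties apply a second two-universal hash with output length $\ell$. Equation 9 gives $2^\ell P_g\le2\varepsilon^2$. By the leftover hash lemma *(25)*, the key obtained from the primed state is within trace distance $\varepsilon$ of a uniform key independent of Eve. Returning to the true state adds at most $\varepsilon$ for the real output and $\varepsilon$ for the ideal one. The protocol is therefore $3\varepsilon$-secret and $2\varepsilon$-correct, and so $5\varepsilon$-secure in the composable sense.
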